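\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{properties}[theorem]{Properties}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\ran}{ran}
\newcommand{\bbb}{{\mathfrak b}}

\title[Decomposable ultrafilters without possible cofinalities]
{Decomposable ultrafilters at singular cardinals, without possible cofinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the following result of Lipparini.

\begin{theorem}\label{abst}
Let $\lambda$ be singular. An ultrafilter which is $\kappa$-decomposable for every sufficiently large regular $\kappa<\lambda$ is $\lambda$-decomposable or $\lambda^+$-decomposable.
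\end{theorem}

The proof quotes nothing from pcf theory and assumes nothing about cardinal arithmetic. It also covers his versions for filters and for stationary sets (Theorem~\ref{main}).
\end{abstract}

\maketitle

Let $F$ be a filter over a set $I$, and let $\kappa$ be an infinite cardinal. A function $f:I\to\kappa$ is a \emph{$\kappa$-decomposition} for $F$ if $|f[Y]|=\kappa$ for every $Y\in F$; equivalently, if no set of size $<\kappa$ has its preimage in $F$. When such a function exists, $F$ is \emph{$\kappa$-decomposable}. The set of these $\kappa$ is the \emph{decomposability spectrum} $K_F$.

Suppose that $D$ is an ultrafilter and $K_D$ is unbounded below a limit cardinal $\lambda$. Must $K_D$ contain $\lambda$ or $\lambda^+$? The question is posed in \cite{L1}, and its study goes back to Prikry \cite{P}. Theorem~\ref{abst} answers it when $\lambda$ is singular and $K_D$ contains a final segment of the regular cardinals below $\lambda$. Lipparini proved this in \cite{L1} when $\cf\lambda=\omega$ or $D$ is $(\cf\lambda)^+$-complete, and in \cite{L2} in general. See \cite{U} for later developments.

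The proof in \cite{L2} reduces the theorem to three results of Shelah \cite[II, 1.5, 2.1 and 3.1]{She}: two representation theorems for $\lambda^+$, and the equality $\cf\prod\bbb=\max\pcf\bbb$. The reduction is brief, and the difficulty lies in the quoted results. Their usual proofs \cite{AM} develop the ideals $J_{<\mu}$, universal sequences, club guessing and the theory of exact upper bounds. We replace all of this by two pigeonhole arguments and one induction. The first pigeonhole argument, Lemma~\ref{stab}, is used twice: it bounds families of functions, and it produces a least upper bound. The only outside result needed for the dichotomy is Fodor's lemma.

The underlying ideas are largely Shelah's. Lemma~\ref{stab} isolates the iteration which occurs in his proofs of directedness and of the existence of least upper bounds. The sequence built in the proof of Theorem~\ref{main} is of the ``silly square'' or ``rapid'' kind found in \cite{BM} and \cite[Chapter 24]{J}, and the Claim made about it is a form of the bounding projection property of \cite{AM}. Closest to our treatment is Golshani's paper \cite{G} on Shelah's bounds at $\aleph_\omega$, which also works directly with pointwise cofinalities. His Lemma~1.2 is Proposition~\ref{dir} below for countable products of regular cardinals above $2^{\aleph_0}$. His Lemmas~2.3 and~2.4, in cofinality $\omega_3$, use a sequence and a counting argument like those in our Claim. Here no bound on any power set is available, and Lemma~\ref{stab} takes its place. Finally, the way decompositions enter Proposition~\ref{bound} is taken from \cite[Proposition 2]{L2}.

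From now on $\lambda$ is a singular cardinal, $\nu=\cf\lambda$, and $T$ denotes a cofinal subset of $\lambda$ of size $\nu$. Functions on $T$ take ordinal values, and $\prod h$ stands for $\prod_{t\in T}h(t)$. We write $f<^*g$ if $f(t)<g(t)$ for all large $t\in T$, and similarly for $\le^*$. We say that $\cf h(t)$ \emph{tends to} $\lambda$ if, for every $\mu<\lambda$, we have $\cf h(t)>\mu$ for all large $t$.

\begin{lemma}\label{stab}
Let $\tau>\nu^+$ be regular, and let $(g_\beta)_{\beta<\tau}$ be functions on $T$. There is a set $A$ of at most $\nu$ ordinals such that, for every function $y$ on $T$, arbitrarily large $\beta<\tau$ satisfy
\begin{equation}\label{meet}
A\cap[g_\beta(t),y(t)]\neq\emptyset\quad\text{for every $t\in T$ with } g_\beta(t)\le y(t).
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. By recursion on $\zeta<\nu^+$, choose $y_\zeta$ and $\beta_\zeta<\tau$ such that \eqref{meet} fails for $A_\zeta=\bigcup_{\eta<\zeta}\ran y_\eta$, for $y_\zeta$, and for every $\beta\ge\beta_\zeta$. Fix $\beta<\tau$ above all the $\beta_\zeta$. For each $\zeta$ some $t\in T$ witnesses the failure at $\beta$, and one $t$ serves for infinitely many $\zeta$. If $\eta<\zeta$ are two of these, then $y_\eta(t)$ belongs to $A_\zeta$ and is at least $g_\beta(t)$, so $y_\eta(t)>y_\zeta(t)$. This gives an infinite descending sequence of ordinals.
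\end{proof}

Given $h$ with nonzero values, call $B\subseteq T$ \emph{tame} if there is $G\subseteq\prod h$ with $|G|\le\lambda^+$ such that for every $y\in\prod h$ some $p\in G$ satisfies $y(t)\le p(t)$ at \emph{every} $t\in B$. Tame sets are closed under subsets and, by taking pointwise maxima, under finite unions. Hence we get a preorder on $\prod h$ by writing $f\preceq g$ when $\{t\mid f(t)>g(t)\}$ is tame.

\begin{proposition}\label{dir}
If $\cf h(t)>\nu^+$ for all $t\in T$, then every $H\subseteq\prod h$ of size at most $\lambda^+$ has a $\preceq$-upper bound in $\prod h$.
\end{proposition}

\begin{proof}
We use induction on $\tau=|H|$. If $\tau\le\nu^+$, take the pointwise supremum. Otherwise write $H=\bigcup_{\alpha<\cf\tau}H_\alpha$ with $|H_\alpha|<\tau$, and recursively choose a $\preceq$-upper bound $g_\alpha$ of $H_\alpha\cup\{g_\beta\mid\beta<\alpha\}$. It suffices to bound the $g_\alpha$. If $\tau$ is singular, the inductive hypothesis does this.

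If $\tau$ is regular, take $A$ from Lemma~\ref{stab} and put $x(t)=\sup(A\cap h(t))$, so that $x\in\prod h$. Fix $\alpha<\tau$. We must show that $B=\{t\mid g_\alpha(t)>x(t)\}$ is tame. For $\alpha\le\beta<\tau$, the set $E_\beta=\{t\mid g_\alpha(t)>g_\beta(t)\}$ is tame; let $G_\beta$ witness this.

Given $y\in\prod h$, choose $\beta\ge\alpha$ satisfying \eqref{meet}. If $t\in B\setminus E_\beta$, then $g_\beta(t)>x(t)$, so $A$ misses $[g_\beta(t),h(t))$, and \eqref{meet} forces $y(t)<g_\beta(t)$. On $E_\beta$, the function $y$ is dominated by some $p\in G_\beta$. Thus the functions $\max(g_\beta,p)$, for $\alpha\le\beta<\tau$ and $p\in G_\beta$, witness that $B$ is tame.
\end{proof}

\begin{proposition}\label{bound}
Let the filter $F$ be neither $\lambda$-decomposable nor $\lambda^+$-decomposable. Suppose that $\cf h(t)$ tends to $\lambda$ and that, for all $t\in T$, $\cf h(t)>\nu^+$ and $F$ is $\cf h(t)$-decomposable. Then every subset of $\prod h$ of size at most $\lambda^+$ has a $<^*$-upper bound in $\prod h$.
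\end{proposition}

\begin{proof}
It is enough to show that tame sets are bounded in $\lambda$, for then we may add $1$ to the bound given by Proposition~\ref{dir}. So suppose that $G$ witnesses the tameness of an unbounded set $B$.

Let $F$ be over $I$. Composing a $\cf h(t)$-decomposition with an increasing cofinal map, we get $f_t:I\to h(t)$ such that $f_t[Y]$ is cofinal in $h(t)$ for every $Y\in F$. For each $i\in I$ choose $p_i\in G$ with $f_t(i)\le p_i(t)$ for all $t\in B$. Since $F$ is not $\lambda^+$-decomposable, $i\mapsto p_i$ takes at most $\lambda$ values on some member of $F$. Since $F$ is not $\lambda$-decomposable, it takes only $\mu<\lambda$ values on some smaller $Y\in F$. Pick $t\in B$ with $\cf h(t)>\mu$. Then $f_t[Y]$ is bounded by $\sup_{i\in Y}p_i(t)<h(t)$, a contradiction.
\end{proof}

The theorem of \cite{L2} ends with a supplement on regularity. An ultrafilter is \emph{$(\mu,\kappa)$-regular} if it has a family of $\kappa$ members any $\mu$ of which have empty intersection. As in \cite{L2}, the supplement follows from the dichotomy by two classical facts, which we use for no other purpose.

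\begin{properties}\label{fact}
Let $D$ be a $\lambda^+$-decomposable ultrafilter, with $\lambda$ singular.

(a) \cite[Corollary 2.4]{Ka} $D$ is $(\lambda,\lambda^+)$-regular.

(b) \cite[Theorem 1]{CC}, \cite[Theorem 2.1]{KP} Unless $D$ is $\cf\lambda$-decomposable, it is $(\mu,\lambda^+)$-regular for some $\mu<\lambda$.
\end{properties}

We can now prove \cite[Theorem 4]{L2}, which includes Theorem~\ref{abst}.

\begin{theorem}\label{main}
Let $\lambda$ be singular and let $F$ be a filter. Assume one of the following.

(a) For some $\lambda'<\lambda$, every regular cardinal in $(\lambda',\lambda)$ belongs to $K_F$.

(b) $\cf\lambda>\omega$, and $S=\{\kappa<\lambda\mid\kappa^+\in K_F\}$ is stationary in $\lambda$.

Then $\lambda\in K_F$ or $\lambda^+\in K_F$.

If $F$ is an ultrafilter, then it is also $(\lambda,\lambda)$-regular, and it is (i) $\lambda$-decomposable, or (ii) $(\mu,\lambda^+)$-regular for some $\mu<\lambda$, or (iii) both $\cf\lambda$-decomposable and $(\lambda,\lambda^+)$-regular.
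\end{theorem}

\begin{proof}
Suppose that neither $\lambda$ nor $\lambda^+$ is in $K_F$. In case (a), let $T$ be any cofinal subset of $\lambda$ of size $\nu$ consisting of cardinals above $\lambda'$ and $\nu$. In case (b), take a club in $\lambda$ of order type $\nu$ consisting of cardinals above $\nu$, and let $T$ be the set of its limit points which lie in $S$. Then $T$ is stationary and its members are singular. In both cases Proposition~\ref{bound} applies to $P=\prod_{t\in T}t^+$.

For each $\gamma<\lambda^+$ fix a cofinal set $C_\gamma\subseteq\gamma$ with $|C_\gamma|<\lambda$. We choose $g_\alpha\in P$ by recursion on $\alpha<\lambda^+$ so that, for every $\gamma<\lambda^+$,
\begin{equation}\label{rapid}
\sup\{g_\beta(t)\mid\beta\in C_\gamma\cap\alpha\}<g_\alpha(t)\quad\text{for all large }t.
\end{equation}
This is possible by Proposition~\ref{bound}: the supremum is less than $t^+$ once $t\ge|C_\gamma|$, and there are only $\lambda^+$ many $\gamma$. Since $\beta\in C_{\beta+1}$, the sequence $(g_\alpha)$ is $<^*$-increasing.

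\begin{claim}
For every set $A$ of fewer than $\lambda$ ordinals there is $\alpha<\lambda^+$ such that, for each $\beta\ge\alpha$, $A$ misses $[g_\alpha(t),g_\beta(t)]$ for all large $t$.
\end{claim}

Otherwise, for each $\alpha$ choose $\alpha^*\ge\alpha$ such that $A$ meets $[g_\alpha(t),g_{\alpha^*}(t)]$ for unboundedly many $t$. Take $\gamma<\lambda^+$ closed under $\alpha\mapsto\alpha^*$ and of cofinality $(|A|+\nu)^+$. For each $\alpha<\gamma$ pick $\beta(\alpha)\in C_\gamma$ with $\beta(\alpha)\ge\alpha^*$. As $g_{\alpha^*}\le^*g_{\beta(\alpha)}$, by \eqref{rapid} there is a pair $(t,a)\in T\times A$ with
\[
\sup\{g_\beta(t)\mid\beta\in C_\gamma\cap\alpha\}<a\le g_{\beta(\alpha)}(t).
\]
Since $\cf\gamma>|T\times A|$, one pair serves for cofinally many $\alpha<\gamma$. In particular it serves for some $\alpha_1,\alpha_2$ with $\beta(\alpha_1)<\alpha_2$. Then $\beta(\alpha_1)\in C_\gamma\cap\alpha_2$, so $a\le g_{\beta(\alpha_1)}(t)<a$. This contradiction proves the Claim.

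\smallskip

Call a function $y$ on $T$ a \emph{bound} if $g_\beta<^*y$ for all $\beta<\lambda^+$.

\emph{There is a $\le^*$-least bound $h$.} Take $A$ from Lemma~\ref{stab} for $(g_\beta)_{\beta<\lambda^+}$; we may assume $\lambda\in A$. Take $\alpha$ from the Claim for this $A$, and let $h(t)$ be the least element of $A$ which is $\ge g_\alpha(t)$. By the Claim, $h$ is a bound. If $y$ is any bound, choose $\beta\ge\alpha$ satisfying \eqref{meet}. For large $t$ we have $g_\alpha(t)\le g_\beta(t)<y(t)$, so $A$ meets $[g_\alpha(t),y(t)]$, and hence $h(t)\le y(t)$.

\emph{The cofinality of $h(t)$ tends to $\lambda$.} Otherwise $B=\{t\mid\cf h(t)\le\mu\}$ is unbounded for some $\mu<\lambda$. Let $A'$ be a set of at most $\mu+\nu$ ordinals containing a cofinal subset of $h(t)$ for each $t\in B$, and take $\alpha'$ from the Claim for $A'$. For large $t\in B$ we have $g_{\alpha'}(t)<h(t)$, so we can pick $y(t)\in A'$ with $g_{\alpha'}(t)\le y(t)<h(t)$. Put $y(t)=h(t)$ for all other $t$. By the Claim, $y$ is a bound, and this contradicts the minimality of $h$.

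By Proposition~\ref{bound} there is a bound in $P$. Therefore $h(t)<t^+$ for all large $t$, and each of the two hypotheses now gives a contradiction.

In case (a), $\max(\lambda',\nu^+)<\cf h(t)<\lambda$ on a final segment of $T$, so Proposition~\ref{bound} applies to $h$ on that segment. Each $g_\beta$ lies below $h$ there after a change on a bounded set. Hence there is a bound $y<^*h$, contrary to the minimality of $h$.

In case (b), $\cf h(t)<t$ for all large $t\in T$, because $t$ is singular. By Fodor's lemma, applied along a club of order type $\nu$, the function $\cf h(t)$ is bounded below $\lambda$ on a stationary subset of $T$. But it tends to $\lambda$.

This proves the dichotomy. Now let $F$ be an ultrafilter. If $f$ is a $\lambda$-decomposition for $F$, then (i) holds, and the sets $\{i\mid f(i)>\xi\}$, for $\xi<\lambda$, witness $(\lambda,\lambda)$-regularity. If there is no such $f$, then $F$ is $\lambda^+$-decomposable. By Properties~\ref{fact} it is $(\lambda,\lambda^+)$-regular, hence $(\lambda,\lambda)$-regular, and (ii) or (iii) holds.
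\end{proof}

The applications to topological spaces and to logics in \cite{L2} use pcf theory only through Theorem~\ref{main}, so they no longer depend on it. Our argument also reproves the consequence of Shelah's theorems on which the original proof of Theorem~\ref{abst} rests. Here $\cf\prod\bbb$ is the least size of a subset of $\prod\bbb$ which is cofinal in the pointwise order.

\begin{corollary}[Shelah]
If $\lambda$ is singular, then $\cf\prod\bbb\le\lambda^+$ for some set $\bbb$ of $\cf\lambda$ regular cardinals cofinal in $\lambda$.
\end{corollary}

\begin{proof}
In case (a) of Theorem~\ref{main}, the filter was used only to show that tame sets are bounded, for two functions $h$ with values below $\lambda$. The contradiction reached there shows that one of these functions has an unbounded tame set $B$. Take $\bbb=\{\cf h(t)\mid t\in B\}$.
\end{proof}

\end{document}
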